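\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{assumption}{Assumption [AP]}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\cD}{\mathrm{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ul}{\underline{u}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of the fractional Ambrosetti--Prodi theorem]
{A short proof of the Ambrosetti--Prodi theorem for fractional Laplacian-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short variational proof of the Ambrosetti--Prodi theorem of Biswas and L\H{o}rinczi for viscosity and
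classical solutions of non-local Dirichlet problems. One energy inequality produces both solutions, and one
compactness lemma covers both linear and super-linear growth. The super-linear case is obtained for anisotropic
kernels and in every dimension.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The purpose of this paper is to simplify the proof of the Ambrosetti--Prodi theorem that Biswas and L\H{o}rinczi
\cite{BL} obtained for operators comparable with the fractional Laplacian. Their argument combines Feynman--Kac
representations, monotone iteration, Hopf's lemma and degree theory in a weighted H\"older space. In the
super-linear case it also needs a blow-up analysis and two Liouville theorems. We use none of these. The operator
is symmetric, so the problem has an energy, and we show that a solution at one value of the parameter forces a
mountain pass geometry at every smaller value. This section gives the background and the statements, and
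Section~\ref{S2} contains the proofs.

Ambrosetti and Prodi \cite{AP} considered the Dirichlet problem for $\Delta u+f(u)=g$, with $f$ strictly convex and
$f'$ crossing only the first eigenvalue. They found that it has zero, one or two solutions, according to the
position of $g$ relative to a hypersurface. Berger and Podolak \cite{BP} expressed this as a threshold for the
component of $g$ along the principal eigenfunction. Without convexity the threshold persists, with lower bounds in
place of the exact count, by work of Kazdan and Warner \cite{KW}, Dancer \cite{D}, and Amann and Hess \cite{AH}.
A variational treatment, including super-linear growth, is due to de Figueiredo and Solimini \cite{FS}.
Ambrosio \cite{A} adapted it to the spectral fractional Laplacian and obtained two solutions for sufficiently
negative values of the parameter. The degree argument of \cite{BL} was extended by Biswas \cite{B} to generators of
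subordinate Brownian motions, for nonlinearities of linear growth.

We work in the setting of \cite{BL}. Thus $\cD\subset\Rd$ is a bounded $\cC^2$ domain, $s\in(0,1)$, and
\[
Lu(x)=\frac12\int_{\Rd}\big(u(x+y)+u(x-y)-2u(x)\big)K(y)\,dy,\qquad K(y)=\frac{k(y/|y|)}{|y|^{d+2s}},
\]
where $k$ is an even Borel function on the sphere with $0<\Lambda_1\le k\le\Lambda_2$. The problem is
\begin{equation}\label{P}\tag{$P_\rho$}
-Lu=f(x,u)+\rho\Phi_1+h\quad\text{in }\cD,\qquad u=0\quad\text{in }\cD^c .
\end{equation}
Here $\rho\in\RR$, $h$ is H\"older continuous on $\bar\cD$, and $\Phi_1$ is the principal Dirichlet eigenfunction
of $L$, positive in $\cD$ and with $\norm{\Phi_1}_\infty=1$. By a \emph{solution} we mean a viscosity solution in
$\cC_0(\cD)$, the space of continuous functions on $\Rd$ that vanish in $\cD^c$. A solution is \emph{classical} if
it belongs to $\cC^{2s+}(\cD)$ and satisfies the equation pointwise. The class $\cC^{2s+}(\cD)$ consists of the
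functions which, on each compact subset of $\cD$, are $\cC^{2s+\beta}$ for some $\beta>0$.

For a potential $V\in\cC(\bar\cD)$, the principal eigenvalue is defined in the manner of \cite{BNV}. Namely,
$\lambda^*(-L+V)$ is the supremum of those $\lambda$ for which some bounded continuous $\psi\ge0$ on $\Rd$ satisfies
\begin{equation}\label{bnv}
\psi\in\cC^{2s+}(\cD),\qquad \psi>0\quad\text{and}\quad -L\psi+V\psi\ge\lambda\psi\quad\text{in }\cD .
\end{equation}
Our proof takes place in the space $H=\{u\in H^s(\Rd): u=0\text{ a.e.\ in }\cD^c\}$, with
\[
\cE(u,v)=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)K(x-y)\,dx\,dy,\qquad \norm{u}^2=\cE(u,u).
\]
We call $u\in H$ a \emph{weak solution} of $-Lu=g$ if $\cE(u,\phi)=\int_\cD g\phi$ for all $\phi\in H$.
The first theorem translates the pointwise notions above into this language. Both parts are of a standard kind,
and we prove them for completeness.

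\begin{theorem}\label{T1}
Let $V$ be H\"older continuous and $g$ be continuous on $\bar\cD$.
\begin{itemize}
\item[(a)] The number $\lambda^*=\lambda^*(-L+V)$ is the minimum of $\norm{u}^2+\int_\cD Vu^2$ over $u\in H$ with
$\norm{u}_2=1$. It is attained at a function $\Psi\in H\cap\cC_0(\cD)$ which is positive in $\cD$ and is a weak
solution of $-L\Psi=(\lambda^*-V)\Psi$.
\item[(b)] Every viscosity solution $u\in\cC_0(\cD)$ of $-Lu=g$ in $\cD$ belongs to $H$ and is a weak solution.
\end{itemize}
\end{theorem}

We turn to the nonlinearity. Put $p_*=\frac{d+2s}{d-2s}$ if $d>2s$, and $p_*=\infty$ otherwise.

\begin{assumption}
The function $f:\bar\cD\times\RR\to\RR$ satisfies (1), (2), and either (3) or (3$'$).
\begin{itemize}
\item[(1)] On each set $\bar\cD\times[-M,M]$, $f(x,q)$ is uniformly H\"older continuous in $x$ and uniformly
Lipschitz continuous in $q$.
\item[(2)] There are H\"older continuous functions $V_1,V_2$ on $\bar\cD$ and a constant $C\ge0$ such that
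\begin{gather}
\lambda^*(-L-V_1)>0>\lambda^*(-L-V_2),\label{AP1}\\
f(x,q)\ge V_1(x)q-C\ \text{ for }q\le0,\qquad f(x,q)\ge V_2(x)q-C\ \text{ for }q\ge0.\label{AP2}
\end{gather}
\item[(3)] The ratio $|f(x,q)|/(1+|q|)$ is bounded on $\bar\cD\times\RR$.
\item[(3$'$)] For some $p\in(1,p_*)$ and some positive $a_0\in\cC(\bar\cD)$, we have $f(x,q)/q^p\to a_0(x)$
as $q\to+\infty$, uniformly on $\bar\cD$.
\end{itemize}
\end{assumption}

The main result is the following.

\begin{theorem}\label{T2}
Under Assumption {\rm[AP]} there is a threshold $\rho^*=\rho^*(h)\in\RR$ with these properties: \eqref{P} has no
solution if $\rho>\rho^*$, at least one if $\rho=\rho^*$, and at least two if $\rho<\rho^*$. All solutions are
classical.
\end{theorem}

This contains \cite[Th.~1.3]{BL}, where (3$'$) carries the further requirements that $k$ be constant and
$d>1+2s$. No result of \cite{BL} is used below.

\begin{remark}
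The closest argument to ours is that of \cite{FS,A}, from which we take the plan of finding a local minimum and
then a mountain pass. Along that route one constructs an ordered pair of sub- and super-solutions, minimizes
between them, proves that the minimizer is a local minimum in the energy space, and applies a mountain pass theorem
that allows a non-strict minimum. Local minimality is commonly derived from boundary regularity and Hopf's lemma
\cite{BN,F}. It can also be derived by an argument of Alama \cite{Al}, which splits off the part of a function
lying above the super-solution; see \cite{ADV} for a non-local version. We borrow this splitting, but combine it
with an inequality of Ehrling type to get the explicit energy gap \eqref{gap}. The gap replaces the first three
steps, and the ordinary mountain pass theorem then suffices. The same inequality gives compactness under (3) and
(3$'$) at once, and at $\rho=\rho^*$.
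\end{remark}

\section{Proofs}\label{S2}

\subsection{Preliminaries}
Fix $p\in(1,p_*)$, equal to the exponent in (3$'$) if that condition is assumed and arbitrary otherwise. We write
$\norm{\cdot}_m$ for the norm of $L^m(\cD)$ and $u^\pm=(\pm u)\vee0$. Single integrals with no domain indicated are
over $\cD$, and $c$ denotes constants that may change from line to line. We quote three results.

\begin{itemize}
\item[(S)] \emph{Sobolev embedding} \cite[Sec.~6--7]{DPV}. The space $(H,\cE)$ is a Hilbert space, compactly
embedded in $L^m(\cD)$ for $1\le m<p_*+1$.
\item[(R)] \emph{Linear regularity} \cite[Th.~1.1(b) and 1.2]{RS}, see also \cite[Th.~6.1, Prop.~7.2]{RO}.
If $g\in L^\infty(\cD)$, the weak solution of $-Lu=g$ belongs to $\cC^s(\Rd)$, and hence to $\cC_0(\cD)$. If $g$ is
H\"older continuous on $\bar\cD$, then also $u\in\cC^{2s+}(\cD)$, so that the equation holds pointwise.
\item[(M)] \emph{Mountain pass theorem} \cite{AR}, \cite[Th.~6.99]{MMP}. Let $J\in\cC^1(H)$, and suppose that every
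sequence with $J(u_n)$ bounded and $J'(u_n)\to0$ has a convergent subsequence. Let $b$ be the infimum, over all
continuous paths from $u_0$ to $e$, of the maximum of $J$ on the path. If $b>\max\{J(u_0),J(e)\}$, then $b$ is a
critical value of $J$.
\end{itemize}

We also recall the viscosity notion. Suppose that $\varphi$ is $\cC^2$ on a closed ball $B\subset\cD$ centred at
$x$, with $\varphi\ge u$ on $B$ and $\varphi(x)=u(x)$. Let $\varphi_B$ equal $\varphi$ on $B$ and $u$ elsewhere. Then
$u\in\cC_0(\cD)$ is a sub-solution of $-Lu=g$ if $-L\varphi_B(x)\le g(x)$ in every such situation. It is a solution
if, in addition, $-u$ is a sub-solution with right hand side $-g$. Classical solutions are viscosity solutions,
since $L\varphi_B(x)\ge Lu(x)$.

For $a\ge0$ the map $t\mapsto(t-a)^+$ is non-decreasing, $1$-Lipschitz and zero at $0$. Hence for $u\in H$ we have
$(u-a)^+\in H$ and
\begin{equation}\label{trunc}
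\norm{(u-a)^+}^2\le\cE\big(u,(u-a)^+\big);\qquad\text{in particular,}\quad\cE(u^+,u^-)\le0 .
\end{equation}
The next two lemmas are versions of De Giorgi's iteration and of Ehrling's inequality.

\begin{lemma}\label{Lbdd}
If $u\in H$ is a weak solution of $-Lu=g$ with $|g|\le c(1+|u|^p)$, then $u$ is bounded.
\end{lemma}

\begin{proof}
For $M\ge1$ put $w_n=\big(u-(2-2^{-n})M\big)^+$ and $Y_n=\int w_n^{p+1}$. Where $w_{n+1}>0$ we have
$w_n>2^{-n-1}M$, and so $1\le u\le2^{n+3}w_n$. Testing with $w_{n+1}\le w_n$ and using \eqref{trunc} gives
$\norm{w_{n+1}}^2\le c\,2^{np}Y_n$. By (S),
\[
Y_{n+1}\le A^{n+1}Y_n^{1+\beta},\qquad \beta=(p-1)/2,
\]
with $A>1$ independent of $n$ and $M$. Take $M$ so large that $Y_0^\beta\le A^{-1-1/\beta}$. By induction
$Y_n\le A^{-n/\beta}Y_0\to0$, so $u\le2M$. The same argument applies to $-u$.
\end{proof}

\begin{lemma}\label{Lehr}
Let $\phi$ be bounded, measurable and positive in $\cD$. For every $A>0$ there is $B>0$ such that
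\[
A\norm{w}_{p+1}^2\le\frac12\norm{w}^2+B\norm{w}_{p+1}\int\phi|w|\qquad\text{for all }w\in H .
\]
\end{lemma}

\begin{proof}
Otherwise there are $w_n$ with $\norm{w_n}_{p+1}=1$ and $\frac12\norm{w_n}^2+n\int\phi|w_n|<A$. By (S) a
subsequence converges in $L^{p+1}(\cD)$. Its limit has norm $1$ and satisfies $\int\phi|w|=0$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Part (a) rests on Picone's inequality. Part (b) uses mollification, as in \cite{SV}.

\begin{proof}
(a) By (S) the minimum, call it $\mu$, is attained at some $\Psi$. Replacing $\Psi$ by $|\Psi|$, we may assume
$\Psi\ge0$. The Euler--Lagrange equation is $-L\Psi=(\mu-V)\Psi$. By Lemma~\ref{Lbdd} and two applications of (R),
$\Psi\in\cC_0(\cD)$ is a classical solution. At a zero $x\in\cD$ of $\Psi$ the equation would give $L\Psi(x)=0$,
whereas $L\Psi(x)=\int_{\Rd}\Psi(x+y)K(y)\,dy>0$. So $\Psi>0$ in $\cD$, and therefore $\lambda^*\ge\mu$.

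Conversely, let $\lambda$ and $\psi$ satisfy \eqref{bnv}. For $\varepsilon>0$ the function
$\phi=(\Psi-\varepsilon)^+$ has compact support in $\cD$. Put $\zeta=\phi^2/\psi$ in $\cD$ and $\zeta=0$ in $\cD^c$.
Since $\psi\zeta=\phi^2$ on $\Rd$, the inequality of arithmetic and geometric means gives
\[
\big(\psi(x)-\psi(y)\big)\big(\zeta(x)-\zeta(y)\big)\le\big(\phi(x)-\phi(y)\big)^2 .
\]
Integrate against $\frac12K(x-y)$ over $\{|x-y|>\delta\}$. By symmetry the left side becomes
$\int\zeta(x)\int_{|x-y|>\delta}(\psi(x)-\psi(y))K(x-y)\,dy\,dx$. As $\delta\to0$ the inner integral tends to
$-L\psi(x)$, uniformly on the support of $\zeta$. Hence
\[
\int(\lambda-V)\phi^2\le\int\zeta\,(-L\psi)\le\norm{\phi}^2\le\norm{\Psi}^2=\int(\mu-V)\Psi^2 .
\]
Letting $\varepsilon\to0$ gives $\lambda\le\mu$.

(b) Let $v\in H$ be the weak solution of $-Lv=g$, given by the Riesz representation theorem. By (R),
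$v\in\cC_0(\cD)$. Suppose that $m=\max(u-v)>0$. Let $v_\varepsilon=v*\eta_\varepsilon$, where $\eta_\varepsilon$ is a
standard mollifier and $\varepsilon<1$. Testing with $\eta_\varepsilon(x-\cdot)$ shows that
$-Lv_\varepsilon(x)=g*\eta_\varepsilon(x)$ when $\operatorname{dist}(x,\cD^c)>\varepsilon$. The maximum
$m_\varepsilon$ of $u-v_\varepsilon$ tends to $m$. It is attained at points $x_\varepsilon$ which, along a
subsequence, tend to a maximum point of $u-v$, necessarily in $\cD$.

The function $\varphi=v_\varepsilon+m_\varepsilon$ lies above $u$ on $\Rd$ and touches it at $x_\varepsilon$. For a
small ball $B$ centred there, $\varphi-\varphi_B$ is non-negative, vanishes on $B$, and equals $m_\varepsilon$ at
distance greater than $R=1+\operatorname{diam}\cD$ from $x_\varepsilon$. Therefore
\[
g(x_\varepsilon)\ge-L\varphi_B(x_\varepsilon)\ge g*\eta_\varepsilon(x_\varepsilon)+m_\varepsilon\int_{|y|>R}K(y)\,dy .
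\]
In the limit this gives $m\le0$, a contradiction. So $u\le v$, and changing signs gives $u=v$.
\end{proof}

In particular, part (b) and (R) show that $\Phi_1$ is H\"older continuous.

\subsection{Proof of Theorem~\ref{T2}}
There are three steps.
\begin{itemize}
\item[(1)] We identify the solutions with the critical points of a functional $J_\rho$ (Lemma~\ref{Lcrit}).
\item[(2)] We bound $\rho$ from above and prove compactness (Lemma~\ref{Lcomp}).
\item[(3)] We establish an energy gap and obtain two solutions from it (Lemmas~\ref{Lgap} and~\ref{Ltwo}).
\end{itemize}
From now on $\Psi$ is the function given by Theorem~\ref{T1}(a) for $V=-V_2$, and $\gamma=-\lambda^*(-L-V_2)>0$. Thus
\begin{equation}\label{eig}
\cE(u,\Psi)=\int(V_2-\gamma)u\Psi\qquad\text{for all }u\in H .
\end{equation}

Condition (3$'$) puts no upper bound on $f$ as $q\to-\infty$, so we first truncate $f$ at the customary
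sub-solution (compare \cite{KW,BL}). Fix $\hat\rho>0$. By \eqref{AP1} and Theorem~\ref{T1}(a), the form
$Q(u)=\norm{u}^2-\int V_1u^2$ dominates a positive multiple of $\norm{u}_2^2$, and hence also of $\norm{u}^2$.
So there is a weak solution $\ul\in H$ of
\[
-L\ul=V_1\ul-\big(C+\hat\rho+\norm{h}_\infty\big).
\]
Testing with $\ul^+$ gives $Q(\ul^+)\le0$, so $\ul\le0$. By Lemma~\ref{Lbdd} and (R), $\ul\in\cC_0(\cD)$. Put
\[
\tilde f(x,q)=f\big(x,q\vee\ul(x)\big)+h(x),\qquad F(x,q)=\int_0^q\tilde f(x,t)\,dt .
\]
Then $\tilde f$ is continuous, locally Lipschitz in $q$ uniformly in $x$, and bounded for $q\le0$. For $q\ge0$ it
equals $f+h$ and does not depend on $\hat\rho$. Fix $\theta\in(2,p+1)$. On $\bar\cD\times\RR$ we have
\begin{equation}\label{growth}
|\tilde f|\le c\big(1+(q^+)^p\big),\qquad \tilde f\ge V_2\,q^+-c,\qquad \theta F-q\tilde f\le c(1+q^2).
\end{equation}
Only the last bound under (3$'$) needs comment. It holds because $(\theta F-q\tilde f)/q^{p+1}$ converges uniformly
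to $(\frac{\theta}{p+1}-1)a_0<0$ as $q\to+\infty$. The two growth conditions will not be distinguished again.
By \eqref{growth} and (S), the functional
\[
J_\rho(u)=\frac12\norm{u}^2-\int F(x,u)-\rho\int\Phi_1u
\]
is $\cC^1$ and weakly sequentially lower semicontinuous on $H$.

\begin{lemma}\label{Lcrit}
For $\rho\ge-\hat\rho$, the solutions of \eqref{P} are exactly the critical points of $J_\rho$. They are classical
and satisfy $u\ge\ul$.
\end{lemma}

\begin{proof}
If $u$ is a solution, put $\hat u=u$. If $u$ is a critical point, put $\hat u=u\vee\ul$. By Theorem~\ref{T1}(b) in
the first case and Lemma~\ref{Lbdd} in the second, $u$ is a bounded weak solution of
$-Lu=f(x,\hat u)+\rho\Phi_1+h$. Let $z=(\ul-u)^+$. On $\{z>0\}$ we have $\hat u\le0$, so \eqref{trunc} and
\eqref{AP2} give
\[
\norm{z}^2\le\cE(\ul-u,z)\le\int V_1(\ul-\hat u)z .
\]
The right side equals $\int V_1z^2$ in the first case and $0$ in the second. Either way $z=0$. Thus $u\ge\ul$, and
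$u$ is a weak solution of both the original and the truncated equation. By (R), $u\in\cC^s(\Rd)$. The right hand
side of the equation is then H\"older continuous, and (R) shows that $u$ is a classical solution.
\end{proof}

The next lemma gives non-existence for large $\rho$, the Palais--Smale condition, and the passage to the limit
at $\rho^*$.

\begin{lemma}\label{Lcomp}
Let $\rho_n\ge-\hat\rho$ and $J_{\rho_n}'(u_n)\to0$. Then $(\rho_n)$ is bounded. If also
$\sup_nJ_{\rho_n}(u_n)<\infty$, then $(u_n)$ has a subsequence converging in $H$.
\end{lemma}

\begin{proof}
Test with $-u_n^-$. Since $\tilde f$ is bounded for $q\le0$ and $\rho_n\ge-\hat\rho$, \eqref{trunc} gives
$\norm{u_n^-}^2\le c\norm{u_n^-}$. So $(u_n^-)$ is bounded in $H$. Next test with $\Psi$. By \eqref{eig} and the
second bound in \eqref{growth},
\[
\gamma\int u_n^+\Psi+\rho_n\int\Phi_1\Psi\le c\big(1+\norm{u_n^-}\big)\le c .
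\]
Hence both $\rho_n$ and $\int\Psi|u_n|$ are bounded.

Now let the energies be bounded above. We have
\[
\Big(\frac\theta2-1\Big)\norm{u_n}^2=\theta J_{\rho_n}(u_n)-J_{\rho_n}'(u_n)u_n
+\int\big(\theta F(x,u_n)-u_n\tilde f(x,u_n)\big)+(\theta-1)\rho_n\int\Phi_1u_n .
\]
The third bound in \eqref{growth} therefore gives $\norm{u_n}^2\le A\big(1+\norm{u_n}+\norm{u_n}_{p+1}^2\big)$ for
some $A>0$. By Lemma~\ref{Lehr} with $\phi=\Psi$, we have $A\norm{u_n}_{p+1}^2\le\frac12\norm{u_n}^2+c\norm{u_n}$.
So $(u_n)$ is bounded in $H$. Along a subsequence, $u_n\to u$ weakly in $H$ and strongly in $L^{p+1}(\cD)$. Since
$\tilde f(\cdot,u_n)$ is bounded in $L^{(p+1)/p}(\cD)$, testing with $u_n-u$ gives $\cE(u_n,u_n-u)\to0$. Hence
$u_n\to u$ in $H$.
\end{proof}

We come to the main point. Call a function $v\in H$ with $v\ge\ul$ a \emph{barrier} for $J_\rho$ if, for some $r>0$,
\begin{equation}\label{barrier}
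J_\rho(v+w)\ge J_\rho(v)+r^2\qquad\text{whenever }0\le w\in H\text{ and }\norm{w}_{p+1}=r .
\end{equation}

\begin{lemma}\label{Lgap}
\begin{itemize}
\item[(1)] If $\sigma>\rho\ge-\hat\rho$, then every solution of $(P_\sigma)$ is a barrier for $J_\rho$.
\item[(2)] There is $\rho_1<0$, independent of $\hat\rho$, such that $0$ is a barrier for $J_{\rho_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0\le w\in H$ and $\norm{w}_{p+1}=r\le1$.

(1) Let $v$ solve $(P_\sigma)$. Then $v$ is bounded, and Lemma~\ref{Lcrit} gives $v\ge\ul$ and $J_\sigma'(v)=0$. Hence
\[
J_\rho(v+w)-J_\rho(v)=\frac12\norm{w}^2+(\sigma-\rho)\int\Phi_1w
-\int\!\!\int_0^{w(x)}\big(\tilde f(x,v+t)-\tilde f(x,v)\big)\,dt\,dx .
\]
The last integrand is at most $c(t+t^p)$, by the Lipschitz property for $t\le1$ and by \eqref{growth} for $t\ge1$.
So the double integral is at most $Ar^2$, with $A>0$ independent of $w$ and $r$. Lemma~\ref{Lehr} provides $B>0$,
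also independent of $w$ and $r$, such that
\begin{equation}\label{key}
\frac12\norm{w}^2+Br\int\Phi_1w\ge(A+1)r^2 .
\end{equation}
Thus \eqref{barrier} holds with $r=\min\{1,(\sigma-\rho)/B\}$.

(2) Take $r=1$. By \eqref{growth}, $\int F(x,w)\le A$ for a constant $A>0$, which can be chosen independently of
$\hat\rho$ because $w\ge0$. Let $B$ satisfy \eqref{key} for this $A$, and put $\rho_1=-B$. Then
$J_{\rho_1}(w)\ge1=J_{\rho_1}(0)+1$.
\end{proof}

\begin{lemma}\label{Ltwo}
Let $\rho\ge-\hat\rho$ and suppose that $J_\rho$ has a barrier. Then \eqref{P} has at least two solutions, and one of
them satisfies $J_\rho(u)\le J_\rho(\ul)$.
\end{lemma}

\begin{proof}
Let $v$ and $r$ be as in \eqref{barrier}, and put
\[
N(u)=\norm{(u-v)^+}_{p+1},\qquad \cO=\{u\in H: N(u)\le r\}.
\]
By (S), $N$ is weakly sequentially continuous. On $\cO$ the norm $\norm{u^+}_{p+1}$ is bounded, so \eqref{growth}
gives $J_\rho(u)\ge\frac12\norm{u}^2-c\norm{u}-c$ there. Hence $J_\rho$ attains its minimum $m$ over $\cO$ at some
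$u_0$. Since $\ul\le v$, we have $\ul\in\cO$ and $m\le J_\rho(\ul)$.

For any $u\in H$, the pair $\{u\wedge v,u\vee v\}$ coincides at each point with $\{u,v\}$. So the local terms
cancel in the following expression, and \eqref{trunc} gives the familiar lattice inequality
\[
J_\rho(u)+J_\rho(v)-J_\rho(u\wedge v)-J_\rho(u\vee v)=-\cE\big((u-v)^+,(u-v)^-\big)\ge0 .
\]
Now $u\wedge v\in\cO$ and $u\vee v=v+(u-v)^+$. By \eqref{barrier} it follows that
\begin{equation}\label{gap}
J_\rho(u)\ge J_\rho(u\wedge v)+r^2\ge m+r^2\qquad\text{whenever }N(u)=r .
\end{equation}
In particular $N(u_0)<r$. So $u_0$ is a local minimum of $J_\rho$ in $H$, and hence a critical point.

By \eqref{eig} and \eqref{growth}, $J_\rho(t\Psi)\le-\frac\gamma2t^2+ct$ for $t\ge0$. Choose $e=t\Psi$ with
$J_\rho(e)<m$. Then $e\notin\cO$, so every path from $u_0$ to $e$ meets $\{N=r\}$. By \eqref{gap},
Lemma~\ref{Lcomp} and (M), there is a critical point with energy at least $m+r^2$, and it differs from $u_0$. Both
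critical points solve \eqref{P} by Lemma~\ref{Lcrit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\cA$ be the set of $\rho$ for which \eqref{P} has a solution. This set does not depend on $\hat\rho$, so we may
choose $\hat\rho$ anew in each step. In particular, all solutions are classical by Lemma~\ref{Lcrit}.

Take $\hat\rho=|\rho_1|$. Lemmas~\ref{Lgap}(2) and~\ref{Ltwo} show that $\rho_1\in\cA$, and Lemmas~\ref{Lcrit}
and~\ref{Lcomp} show that $\cA$ is bounded above. So $\rho^*=\sup\cA$ is finite, and there is no solution for
$\rho>\rho^*$.

If $\rho<\rho^*$, take $\hat\rho>|\rho|$ and $\sigma\in\cA$ with $\sigma>\rho$. Lemmas~\ref{Lgap}(1) and~\ref{Ltwo}
give two solutions of \eqref{P}.

Finally, fix $\hat\rho>|\rho^*|$ and let $\rho_n\to\rho^*$ with $-\hat\rho\le\rho_n<\rho^*$. The same two lemmas give
critical points $u_n$ of $J_{\rho_n}$ with $J_{\rho_n}(u_n)\le J_{\rho_n}(\ul)\le c$. By Lemma~\ref{Lcomp} a
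subsequence converges in $H$. Its limit is a critical point of $J_{\rho^*}$, and hence a solution of $(P_{\rho^*})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} B. Abdellaoui, A. Dieb and E. Valdinoci: A nonlocal concave-convex problem with nonlocal mixed
boundary data, arXiv:1611.09902.

\bibitem{Al} S. Alama: Semilinear elliptic equations with sublinear indefinite nonlinearities,
\emph{Adv. Differential Equations} \textbf{4} (1999), 813--842.

\bibitem{AH} H. Amann and P. Hess: A multiplicity result for a class of elliptic boundary value problems,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{84} (1979), 145--151.

\bibitem{AP} A. Ambrosetti and G. Prodi: On the inversion of some differentiable mappings with singularities between
Banach spaces, \emph{Ann. Mat. Pura Appl.} \textbf{93} (1972), 231--246.

\bibitem{AR} A. Ambrosetti and P.H. Rabinowitz: Dual variational methods in critical point theory and applications,
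\emph{J. Funct. Anal.} \textbf{14} (1973), 349--381.

\bibitem{A} V. Ambrosio: An Ambrosetti-Prodi type result for fractional spectral problems, arXiv:1712.10295.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S.R.S. Varadhan: The principal eigenvalue and maximum principle for
second-order elliptic operators in general domains, \emph{Comm. Pure Appl. Math.} \textbf{47} (1994), 47--92.

\bibitem{BP} M.S. Berger and E. Podolak: On the solutions of a nonlinear Dirichlet problem,
\emph{Indiana Univ. Math. J.} \textbf{24} (1975), 837--846.

\bibitem{B} A. Biswas: Existence and non-existence results for a class of semilinear nonlocal operators with
exterior condition, arXiv:1805.01293.

\bibitem{BL} A. Biswas and J. L\H{o}rinczi: Ambrosetti-Prodi type results for Dirichlet problems of fractional
Laplacian-like operators, arXiv:1803.08540.

\bibitem{BN} H. Brezis and L. Nirenberg: $H^1$ versus $C^1$ local minimizers,
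\emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{317} (1993), 465--472.

\bibitem{D} E.N. Dancer: On the ranges of certain weakly nonlinear elliptic partial differential equations,
\emph{J. Math. Pures Appl.} \textbf{57} (1978), 351--366.

\bibitem{FS} D.G. de Figueiredo and S. Solimini: A variational approach to superlinear elliptic problems,
\emph{Comm. Partial Differential Equations} \textbf{9} (1984), 699--717.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci: Hitchhiker's guide to the fractional Sobolev spaces,
\emph{Bull. Sci. Math.} \textbf{136} (2012), 521--573.

\bibitem{F} S. Frassu: Nonlinear Dirichlet problem for the nonlocal anisotropic operator $L_K$, arXiv:1805.11549.

\bibitem{KW} J.L. Kazdan and F.W. Warner: Remarks on some quasilinear elliptic equations,
\emph{Comm. Pure Appl. Math.} \textbf{28} (1975), 567--597.

\bibitem{MMP} D. Motreanu, V.V. Motreanu and N.S. Papageorgiou: \emph{Topological and Variational Methods with
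Applications to Nonlinear Boundary Value Problems}, Springer, 2014.

\bibitem{RO} X. Ros-Oton: Nonlocal elliptic equations in bounded domains: a survey,
\emph{Publ. Mat.} \textbf{60} (2016), 3--26.

\bibitem{RS} X. Ros-Oton and J. Serra: Regularity theory for general stable operators,
\emph{J. Differential Equations} \textbf{260} (2016), 8675--8715.

\bibitem{SV} R. Servadei and E. Valdinoci: Weak and viscosity solutions of the fractional Laplace equation,
\emph{Publ. Mat.} \textbf{58} (2014), 133--154.

\end{thebibliography}

\end{document}
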